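\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{eg}{Example}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\khat}{\widehat{\noise}}
\newcommand{\Til}{\mathsf{T}}
\newcommand{\ov}{\mathsf{V}}
\newcommand{\ow}{\mathsf{W}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Par}{\mathfrak{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
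\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\otm}{\otimes_{\Mat}}
\newcommand{\op}{\oplus}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\numberwithin{equation}{section}

\begin{document}

\title[Generation of quantum stochastic cocycles]
{Generation of quantum stochastic cocycles \\ on operator spaces and Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindsay and Wills showed how to rebuild a quantum stochastic cocycle
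from a compatible family of semigroups. We prove that the semigroups
need not be given. A family of densely defined operators obeying a
minimum principle extends uniquely to the associated generators of a
cocycle once certain of its members satisfy a range condition; if the
operators have a common domain then one member is enough. This holds
for completely positive contraction cocycles on operator systems and
$C^*$-algebras, and for completely contractive cocycles on operator
spaces. On a Hilbert space we obtain a complete classification. The
strongly continuous contraction cocycles are in bijection with the
densely defined operators which are maximal subject to the quantum
It\^o inequality, and so with the contractions on
$\h\op(\h\ot\noise)$ whose first corner does not have $-1$ as an
eigenvalue. The isometric and unitary cocycles are identified in
these terms.
\end{abstract}

\maketitle

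\section*{Introduction}

A quantum stochastic (QS) cocycle $k$ on an operator space $\ov$,
with noise dimension space $\noise$, is determined by its associated
semigroups $\cP^{x,y}$. It is enough to let $x$ and $y$ run through a
total subset $\Til$ of $\noise$ containing $0$. Developing an idea of
Accardi and Kozyrev (\cite{AcK}), Lindsay and Wills determined which
families of semigroups arise from completely positive, or completely
contractive, cocycles (\cite{LW3}). Their theorem is a means of
constructing cocycles, and as such it makes two demands. All of the
semigroups must be available at the outset, and they must be shown to
satisfy infinitely many matrix inequalities at every time $t$.

In practice one starts from unbounded operators $G_{x,y}$, for
instance those formed from the coefficients of a QS differential
equation. Often only the Markov generator $G_{0,0}$ is known to
generate anything. The existence theorems of the sequel \cite{LW4}
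proceed by generating the associated semigroups and then applying the
reconstruction theorem. For structure maps on a $C^*$-algebra they
also ask that the domain be closed under matricial square roots. The
complementary method of \cite{BeW} rests on growth estimates for
iterates of the coefficients.

More is known for contraction operator cocycles on a Hilbert space
$\h$. Those with norm-continuous expectation semigroup have bounded
stochastic generators (\cite{HuL}, \cite{Fa1}, \cite{LW2}). For an
unbounded coefficient satisfying the quantum It\^o inequality,
Fagnola and Mohari obtained a cocycle when its time component is a
pregenerator and the spaces are separable (\cite{Fa1}, \cite{Moh}).
In \cite{LW2} separability is traded for further hypotheses on the
components. However Journ\'e had shown that a strongly continuous
cocycle need not satisfy a QS differential equation at all
(\cite{Jou}). The widest infinitesimal classification that we know
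of is that of Lindsay and Sinha, described in \cite{L2}, which covers
the cocycles whose expectation semigroup is holomorphic.

This paper strengthens the reconstruction theorems of \cite{LW3} in
two ways. First, in Theorem~\ref{main} the semigroups are replaced by
densely defined operators, and the inequalities by a minimum
principle. Only some of the operators are assumed to satisfy a range
condition, and when they have a common domain only $G_{0,0}$ is. The
other semigroups are constructed in the proof, and an example shows
that their generators can be proper extensions of the closures of the
$G_{x,y}$. It follows that every structure map lying over a
pregenerator of a quantum dynamical semigroup, and having bounded
homomorphic part, generates a completely positive cocycle
(Theorem~\ref{structure}).

Secondly, on a Hilbert space we find \emph{all} strongly continuous
solutions of the inequalities of \cite{LW3}. Theorem~\ref{LP} is a
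Lumer--Phillips theorem for contraction cocycles with no assumption
of holomorphy, separability or common domain. It parametrises the
cocycles by a single contraction, and shows that the It\^o inequality
alone guarantees a solution of the Hudson--Parthasarathy equation
(Corollary~\ref{existence}). Theorem~\ref{Stone} is the corresponding
version of Stone's theorem.

Unlike \cite{LW3}, we assume strong continuity of the semigroups
throughout. The unital case of the reconstruction theorem is an
ingredient of our proof.

Several ideas are borrowed. The minimum principle is classical in the
theory of positive semigroups (\cite{EHO}, \cite{ACK}), and
conditional positivity of stochastic generators was studied by
Belavkin (\cite{Bel}). The triangular systems of
Section~\ref{jets} are relatives of the Wiener chaos expansions of Le
Jan and Raimond (\cite{LJR}; see also \cite{LoR}), and of the
induction on particle number in \cite{Moh}. What is new is that these
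systems inherit the minimum principle, and so generate completely
positive semigroups. The operators occurring in Theorem~\ref{LP}, and
their Cayley transforms, are known in linear systems theory, where
they describe scattering passive systems (\cite{ArN}, \cite{Sta}).
Our contribution is their correspondence with cocycles. Finally, the
nonexplosion condition of Theorem~\ref{Stone} is the Feller-type
condition used for solutions of QS differential equations in
\cite{Moh}, \cite{Fa1} and \cite{Fa2}.

\bigskip\noindent
\emph{General notational conventions.} Inner products are linear on
the right. For a vector $\xi$, $E_\xi$ is the map $u\mapsto u\ot\xi$
and $E^\xi$ is its adjoint. We put $\khat=\Comp\op\noise$ and
$\wh{x}=(1,x)$, and write $\Delta$ for the projection of
$\h\ot\khat=\h\op(\h\ot\noise)$ onto its second summand. Sums and
products of unbounded operators have their natural domains. A
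\emph{pregenerator} is a closable operator whose closure generates a
$C_0$-semigroup; for semigroup theory see \cite{Dav}. The letters CP,
CC and CPC stand for completely positive, completely contractive, and
completely positive and contractive. Throughout, $\Til$ is a total
subset of $\noise$ containing $0$.

\section{Quantum stochastic cocycles}
\label{cocycles}

In this section we collect the known facts that are needed, and prove
a lemma about associated generators.

\subsection*{Associated semigroups}

Let $\Fock$ be the symmetric Fock space over
$L^2(\mathbb{R}_+;\noise)$, with exponential vectors $\ve(f)$ and
vacuum $\Omega=\ve(0)$. For $x\in\noise$ put
$\ve_t(x)=\ve(x_{[0,t[})$. The exponential vectors of $\Til$-valued
step functions are total in $\Fock$ (see \cite{L1}). For a concrete
operator space $\ov$, the matrix space $\ov\otm B(\Fock)$ consists of
the bounded operators $Y$ with $E^\xi YE_\eta\in\ov$ for all
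$\xi,\eta\in\Fock$.

Given an adapted family of completely bounded maps
$k_t:\ov\to\ov\otm B(\Fock)$, put
\[
k^{f,g}_t=E^{\ve(f_{[0,t[})}k_t(\cdot)E_{\ve(g_{[0,t[})},
\qquad
\cP^{x,y}_t=E^{\ve_t(x)}k_t(\cdot)E_{\ve_t(y)} .
\]
By \cite[Proposition~4.1]{LW3}, $k$ is a \emph{QS cocycle} if and
only if each $\cP^{x,y}$ is a semigroup and
\begin{equation}\label{decomp}
k^{f,g}_t=\cP^{f(t_0),g(t_0)}_{t_1-t_0}\circ\cdots\circ
\cP^{f(t_n),g(t_n)}_{t_{n+1}-t_n}
\end{equation}
whenever $0=t_0\les\cdots\les t_{n+1}=t$ and $f$, $g$ are constant on
each $[t_i,t_{i+1}[$. Our exponential vectors are not normalised, so
our semigroups are those of \cite{LW3} multiplied by
$e^{t(\norm{x}^2+\norm{y}^2)/2}$.

For a family $\{G_{x,y}:x,y\in\Til\}$ of operators on $\ov$, bounded
or not, and $\bfx\in\Til^n$, let $G^\bfx$ be the \emph{Schur-action}
operator $[a_{rs}]\mapsto[G_{x_r,x_s}(a_{rs})]$ on $\Mat_n(\ov)$. Its
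domain consists of the matrices with $a_{rs}\in\Dom G_{x_r,x_s}$ for
all $r$ and $s$.

\begin{thm}[{\cite[Proposition~5.2, Theorem~5.4]{LW3}}]\label{LW}
A family of semigroups $\{\cP^{x,y}:x,y\in\Til\}$ on an operator
system consists of associated semigroups of a unital CP cocycle if
and only if every $\cP^\bfx_t$ is positive and
$\cP^{x,y}_t(I)=e^{t\ip{x}{y}}I$ for all $x$, $y$ and $t$.
\end{thm}

\subsection*{Associated generators}

By a \emph{$C_0$-cocycle} we mean a CC cocycle for which $\cP^{0,0}$
is a $C_0$-semigroup. Since $\ve_t(x)\to\Omega$ as $t\to0$, every
$\cP^{x,y}$ is then a $C_0$-semigroup. Its generator is denoted
$H_{x,y}$. For operator cocycles the next result is essentially
contained in \cite{LW2}, with a different proof.

\begin{lemma}\label{affine}
Let $k$ be a $C_0$-cocycle, and let $x=\sum\alpha_px_p$ and
$y=\sum\beta_qy_q$ be finite sums in $\noise$ with
$\sum\alpha_p=\sum\beta_q=1$. Then
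$H_{x,y}\supset\sum_{p,q}\ol{\alpha_p}\beta_qH_{x_p,y_q}$.
\end{lemma}

\begin{proof}
For $h>0$ put
\[
\xi_h=\sum\alpha_p\ve_h(x_p),\quad
\eta_h=\sum\beta_q\ve_h(y_q),\quad
\Pi_h=\sum\ol{\alpha_p}\beta_q\cP^{x_p,y_q}_h .
\]
Identify the Fock space over $[0,jh[$ with the $j$th tensor power of
that over $[0,h[$. Then \eqref{decomp} gives
$\Pi_h^j=E^{\xi_h^{\ot j}}k_{jh}(\cdot)E_{\eta_h^{\ot j}}$. Both
$\norm{\xi_h}^2$ and $\ip{\xi_h}{\ve_h(x)}$ equal
$1+h\norm{x}^2+O(h^2)$. So, for fixed $t$,
$\norm{\xi_h^{\ot j}-\ve_{jh}(x)}^2=O(h)$ uniformly in $j\les t/h$,
and likewise for $\eta_h$. Hence
$\max_{j\les t/h}\norm{\Pi^j_h-\cP^{x,y}_{jh}}\to0$ as $h\to0$.

Let $a$ lie in the domain of the sum, with image $b$, so that
$h^{-1}(\Pi_ha-a)\to b$. Take $h=t/n$ and let $n\to\infty$ in
$\Pi_h^na-a=\sum_{j<n}\Pi_h^j(\Pi_ha-a)$. This gives
$\cP^{x,y}_ta-a=\int_0^t\cP^{x,y}_sb\,ds$, as required.
\end{proof}

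\subsection*{Operator cocycles}

A (left) \emph{contraction cocycle} on $\h$ is an adapted family of
contractions $X_t$ on $\h\ot\Fock$ such that $X_0=I$ and
$X_{r+t}=X_r\sigma_r(X_t)$, where $\sigma$ is the shift. Through
$k_t(|u\rangle)=X_t(|u\rangle\ot I)$ these are the CC cocycles on the
column space $|\h\rangle$ (\cite[Proposition~4.5]{LW3}). The above
notation therefore applies; we write $X^{f,g}_t$ and $P^{x,y}_t$ for
the resulting operators on $\h$.

\begin{propn}\label{known}
\begin{enumerate}
\item[(a)] A contraction cocycle is strongly continuous if and only
if $P^{0,0}$ is a $C_0$-semigroup.
\item[(b)] Suppose that, for $x,y\in\Til$, the associated semigroups
of a sequence of contraction cocycles converge strongly at each time
to a semigroup $P^{x,y}$. Then the $P^{x,y}$ are associated
semigroups of a contraction cocycle.
\item[(c)] If $F\in B(\h\ot\khat)$ and $F+F^*+F^*\Delta F\les0$, then
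there is a contraction cocycle with
$H_{x,y}=E^{\wh{x}}(F+\Delta)E_{\wh{y}}$ for all $x,y\in\noise$.
\end{enumerate}
\end{propn}

Parts (a) and (b) are in \cite[Section~1]{LW2}. Part (c) is the
standard existence theorem for bounded coefficients (\cite{Fa1},
\cite{LW1}; see also \cite{L1}).

\section{Dissipativity}
\label{dissipativity}

Two infinitesimal conditions are used, one for operator systems and
one for Hilbert spaces. The lemmas of this section are variants of
known results (\cite{ACK}; \cite{ArN}, \cite{Sta}), and we include
their short proofs.

\subsection*{The minimum principle}

An operator $G$ satisfies the \emph{range condition} if $\la-G$ has
dense range for all sufficiently large real $\la$. Every pregenerator
does. An operator $G$ on an operator system $\ow$ obeys the
\emph{minimum principle} if its domain is a dense self-adjoint
subspace containing $I$, it is real (that is, $G(a^*)=G(a)^*$), and
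\[
a\in\Dom G,\quad a\ges0,\quad \om(a)=0
\quad\Longrightarrow\quad \om(G(a))\ges0
\]
for every positive functional $\om$ on $\ow$. Differentiation at
$t=0$ shows that the restriction to such a subspace of the generator
of a positive $C_0$-semigroup obeys the minimum principle.

\begin{lemma}\label{HYR}
Suppose that $G$ satisfies the range condition, and that each matrix
lifting $G^{(n)}$ obeys the minimum principle. Then $G$ is a
pregenerator of a CP semigroup.
\end{lemma}

\begin{proof}
Put $c=\norm{G(I)}$, and $\nu(A)=\max(\{0\}\cup\spec A)$ for
self-adjoint $A$. Let $A\in\Dom G^{(n)}$ be self-adjoint. If
$\nu(A)>0$, choose a state with $\om(A)=\nu(A)$. The minimum
principle, applied to $\nu(A)I-A$, gives
$\om(G^{(n)}(A))\les c\,\nu(A)$. So in all cases
\begin{equation}\label{dispersive}
(\la-c)\,\nu(A)\les\nu\bigl(\la A-G^{(n)}(A)\bigr),\qquad\la>c .
\end{equation}
Taking
$A=\bigl[\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\bigr]$ shows
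that $G-c$ is dissipative. Thus $G$ is a pregenerator, by the
Lumer--Phillips theorem. Its closure is real and inherits
\eqref{dispersive}, so $(\la-\ol{G})^{-1}$ is CP for $\la>c$. The
semigroup is CP by the exponential formula.
\end{proof}

\subsection*{Stochastically dissipative operators}

For an operator $F$ on $\h\op(\h\ot\noise)$ we consistently write
\[
(F+\Delta)(u,\eta)=(v,\zeta).
\]
Call $F$ \emph{stochastically dissipative} if it satisfies the
quantum It\^o inequality
$2\re\ip{\xi}{F\xi}+\norm{\Delta F\xi}^2\les0$ on its domain.
Equivalently,
\begin{equation}\label{ito}
2\re\ip{u}{v}+\norm{\zeta}^2\les\norm{\eta}^2,
\qquad(u,\eta)\in\Dom F .
\end{equation}
Such an operator is \emph{maximal} if it is densely defined and has
no proper stochastically dissipative extension. Inequality
\eqref{ito} says exactly that the \emph{Cayley transform}
\[
S_F:(\half u-v,\eta)\mapsto(\half u+v,\zeta)
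\]
is a well-defined contraction on a subspace of $\h\ot\khat$.

The \emph{slices} of $F$ are the operators
$G^F_{x,y}=E^{\wh{x}}(F+\Delta)E_{\wh{y}}$, with domain
$\{u:u\ot\wh{y}\in\Dom F\}$. Thus $G^F_{x,y}u=v+E^x\zeta$, where
$\eta=u\ot y$, and \eqref{ito} implies that
\begin{equation}\label{quasi}
2\re\ip{u}{G^F_{x,y}u}\les(\norm{x}^2+\norm{y}^2)\norm{u}^2 .
\end{equation}
Finally put
\[
\Par=\Bigl\{S=\begin{bmatrix}A&B\\C&D\end{bmatrix}
\in B\bigl(\h\op(\h\ot\noise)\bigr):
\norm{S}\les1,\ I+A\text{ is injective}\Bigr\}.
\]

\begin{lemma}\label{Cayley}
\begin{enumerate}
\item[(a)] The map $F\mapsto S_F$ is a bijection from the maximal
stochastically dissipative operators onto $\Par$.
\item[(b)] If $F$ is densely defined and stochastically dissipative,
then its maximal extensions correspond to the everywhere defined
contractions extending $S_F$. If $\Dom S_F$ is dense, then $\ol{F}$
is the only one.
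\item[(c)] If $F$ is stochastically dissipative and $G^F_{0,y}$
generates a $C_0$-semigroup for each $y\in\Til$, then $\Dom F$ and
$\Dom S_F$ are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
The graphs of $F+\Delta$ and $S_F$ are related by a fixed linear
homeomorphism. Under it an everywhere defined contraction $S$
corresponds to the closed space of quadruples $(u,\eta,v,\zeta)$
given by
\begin{equation}\label{param}
u=(I+A)p+B\eta,\qquad v=\half u-p,\qquad\zeta=Cp+D\eta,
\end{equation}
for $p\in\h$ and $\eta\in\h\ot\noise$. These satisfy \eqref{ito}, and
they form the graph of an operator if and only if $I+A$ is injective.
As $A$ is a contraction, $\ker(I+A)=\ker(I+A^*)$. So in that case
$\Ran(I+A)$ is dense, and the operator is densely defined and
maximal.

Now let $F$ be densely defined and stochastically dissipative, and
let $S$ be an everywhere defined contraction extending $S_F$; one
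always exists. If $Ap=-p$ then $A^*p=-p$, and so $B^*p=0$ because
$S^*$ is a contraction. By \eqref{param}, $p$ is orthogonal to $u$
for every $(u,\eta)\in\Dom F$, whence $p=0$. Thus $S\in\Par$, and (a)
and (b) follow.

In (c), $\Dom F$ contains $\Dom G^F_{0,0}\op0$. Also $\Dom S_F$
contains $\h\op0$, since $\half-G^F_{0,0}$ is surjective by
\eqref{quasi}. The two domains have the same space of second
components. This space is dense, since it contains $u\ot y$ for
$y\in\Til$ and $u\in\Dom G^F_{0,y}$.
\end{proof}

\section{Anchored families and their jets}
\label{jets}

Let $\cG=\{G_{x,y}:x,y\in\Til\}$ be a family of densely defined
operators on an operator space $\ov$. We say that a cocycle
\emph{integrates} $\cG$ if it is a $C_0$-cocycle and
$H_{x,y}\supset G_{x,y}$ for all $x,y\in\Til$. We call $\cG$
\emph{anchored} if there is a map $x\mapsto x^\circ$ from $\Til$ to
$\Til$ such that, for all $x,y\in\Til$,
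\begin{enumerate}
\item[(A1)] $G_{x,y}$, $G_{x^\circ,y}$, $G_{x,y^\circ}$ and
$G_{x^\circ,y^\circ}$ have the same domain;
\item[(A2)] $G_{x^\circ,y^\circ}$ satisfies the range condition.
\end{enumerate}
There are two extreme cases. Any family of pregenerators is anchored,
with $x^\circ=x$. A family with a common domain is anchored, with
$x^\circ=0$, as soon as $G_{0,0}$ satisfies the range condition.

\subsection*{Jets}

Let $\cG$ be anchored. For $x,y\in\Til$ define operators on
$\Dom G_{x,y}$ by
\begin{align*}
G^{00}&=G_{x^\circ,y^\circ}, &
G^{01}&=G_{x^\circ,y}-G_{x^\circ,y^\circ},\\
G^{10}&=G_{x,y^\circ}-G_{x^\circ,y^\circ}, &
G^{11}&=G_{x,y}-G_{x,y^\circ}-G_{x^\circ,y}+G_{x^\circ,y^\circ}.
\end{align*}
Their sum is $G_{x,y}$. Fix $m\ges1$, and index the entries of
elements of $\Mat_m(\ov)$ by $0\les i,j<m$. The \emph{jet of order
$m$} is the operator $J_{x,y}$ on $\Mat_m(\ov)$, with domain
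$\Mat_m(\Dom G_{x,y})$, given by
\[
J_{x,y}([a_{ij}])=
\Bigl[\sum_{p,q\in\{0,1\}}G^{pq}(a_{i-p,j-q})\Bigr],
\]
where entries with a negative index are zero. Identify $[a_{ij}]$
with the polynomial $\sum a_{ij}z^iw^j$, taken modulo $z^m$ and
$w^m$. Then $J_{x,y}=\sum z^pw^qG^{pq}$.

The jets gain the range condition, which $G_{x,y}$ may lack, and they
keep the minimum principle.

\begin{lemma}\label{inherit}
Let $\cG$ be anchored, and let $m\ges1$.
\begin{enumerate}
\item[(a)] Every $J_{x,y}$ satisfies the range condition.
\item[(b)] If $\ov$ is an operator system and every $G^\bfx$ obeys
the minimum principle, then so does every $J^\bfx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\la-G^{00}$ has dense range, and let
$[c_{ij}]\in\Mat_m(\ov)$ and $\epsilon>0$. In order of increasing
$i+j$, choose $a_{ij}\in\Dom G_{x,y}$ so that
$(\la-G^{00})(a_{ij})$ is within $\epsilon$ of
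\[
c_{ij}+\sum_{(p,q)\neq(0,0)}G^{pq}(a_{i-p,j-q}).
\]
Then the $(i,j)$-entry of $(\la-J_{x,y})([a_{ij}])$ is within
$\epsilon$ of $c_{ij}$.

(b) Let $\bfx\in\Til^n$ and $B=[b_{(r,i),(s,j)}]\in\Dom J^\bfx$.
Define $\bfy\in\Til^{2mn}$, indexed by triples $(r,i,p)$ with
$p\in\{0,1\}$, and a matrix $B'$ by
\[
y_{(r,i,0)}=x_r^\circ,\qquad y_{(r,i,1)}=x_r,\qquad
b'_{(r,i,p),(s,j,q)}=b_{(r,i),(s,j)} .
\]
By (A1), $B'\in\Dom G^\bfy$. Let $Z$ be the scalar matrix which acts
on standard basis vectors by
\[
Ze_{(r,i)}=e_{(r,i,0)}+e_{(r,i-1,1)}-e_{(r,i-1,0)},
\]
the last two terms being omitted when $i=0$. Comparing entries,
\[
Z^*B'Z=B\quad\text{and}\quad Z^*G^\bfy(B')Z=J^\bfx(B).
\]
It follows that $J^\bfx$ is real; its domain is clearly dense and
self-adjoint, and contains $I$. Suppose that $B\ges0$ and that
$\om(B)=0$ for a positive functional $\om$. Then
$B'=B\ot\bigl[\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\bigr]$ is
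positive, and is annihilated by the positive functional
$\om(Z^*\cdot Z)$. Therefore
$\om(J^\bfx(B))=\om(Z^*G^\bfy(B')Z)\ges0$.
\end{proof}

\begin{propn}\label{unique}
An anchored family is integrated by at most one cocycle.
\end{propn}

\begin{proof}
Let $k$ integrate $\cG$. Fix $x,y\in\Til$ and, for $z,w\in\Comp$, put
\begin{equation}\label{lines}
x(z)=x^\circ+\ol{z}(x-x^\circ),\qquad y(w)=y^\circ+w(y-y^\circ).
\end{equation}
By Lemma~\ref{affine}, $H_{x(z),y(w)}\supset\sum z^pw^qG^{pq}$. Thus
\begin{equation}\label{zw}
\cP_t^{x(z),y(w)}(a)=a+\int_0^t\cP_s^{x(z),y(w)}
\Bigl(\sum z^pw^qG^{pq}(a)\Bigr)ds,\qquad a\in\Dom G_{x,y}.
\end{equation}
The function $(z,w)\mapsto\cP_t^{x(z),y(w)}$ is entire, and is
locally bounded in $(t,z,w)$. By Cauchy's formula its Taylor
coefficients $\cS^{ij}_t$ are strongly continuous in $t$. Comparing
coefficients in the semigroup law and in \eqref{zw}, we see that
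$\sum_{i,j<m}z^iw^j\cS^{ij}_t$ is a $C_0$-semigroup on $\Mat_m(\ov)$
whose generator extends $J_{x,y}$. By Lemma~\ref{inherit}(a) the
resolvent of this generator is determined by $J_{x,y}$, for large
$\la$. So $\cG$ determines every $\cS^{ij}_t$, hence
$\cP^{x,y}_t=\sum\cS^{ij}_t$, and hence $k$.
\end{proof}

\subsection*{Summing the jets}

We now reverse this argument. Complete positivity provides the
estimate that makes the Taylor series converge.

\begin{propn}\label{sum}
Let $\cG$ be an anchored family on an operator system $\ov$. Suppose
that every $G^\bfx$ obeys the minimum principle, and that
$G_{x,y}(I)=\ip{x}{y}I$ for all $x,y\in\Til$. Then $\cG$ is
integrated by a unital CP cocycle. Moreover, if a bounded operator
$\rho$ on $\ov$ satisfies $\rho G_{x,y}\subset G_{x,y}\rho$ for all
$x,y\in\Til$, then it commutes with $\cP^{x,y}_t$ for all
$x,y\in\Til$.
\end{propn}

\begin{proof}
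Fix $m$. Each matrix lifting of $J^\bfx$ is of the form $J^{\bfx'}$,
where $\bfx'$ consists of repetitions of $\bfx$. So, by
Lemmas~\ref{inherit} and~\ref{HYR}, $J^\bfx$ is a pregenerator of a
CP semigroup. Now $J^\bfx$ is the direct sum of the operators
$J_{x_r,x_s}$. Therefore each $J_{x,y}$ is a pregenerator of a
semigroup $\cQ^{x,y}$ on $\Mat_m(\ov)$, and every $\cQ^\bfx_t$ is CP.

A bounded map which intertwines two pregenerators also intertwines
their semigroups. Apply this to multiplication by $z$, to
multiplication by $w$, and to truncation from order $m+1$ to order
$m$. It follows that there are bounded operators
$\cR^{ij}_t=\cR^{ij}_t[x,y]$ on $\ov$, strongly continuous in $t$ and
independent of $m$, such that
\[
\cQ^{x,y}_t=\sum_{i,j<m}z^iw^j\cR^{ij}_t .
\]
For the same reason they commute with $\rho$.

On polynomials with coefficients in $\Comp I$, $J_{x,y}$ acts as
multiplication by the polynomial $\gamma(z,w)=\ip{x(z)}{y(w)}$, in
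the notation \eqref{lines}. So $\cR^{ij}_t(I)$ is the coefficient of
$z^iw^j$ in $e^{t\gamma(z,w)}I$. Cauchy's estimate on $|z|=|w|=2$
gives
\[
\norm{\cR^{ii}_t[x,x](I)}\les4^{-i}e^{tc_x^2},
\qquad c_x:=\norm{x^\circ}+2\norm{x-x^\circ}.
\]
Let $\norm{a}\les1$, $\bfx=(x,y)$ and $m>\max\{i,j\}$. Apply
$\cQ^\bfx_t$ to the positive matrix which has
$\bigl[\begin{smallmatrix}I&a\\a^*&I\end{smallmatrix}\bigr]$ in the
rows and columns $(1,0)$ and $(2,0)$, and zeros elsewhere. The rows
and columns $(1,i)$ and $(2,j)$ of the result form the matrix
\[
\begin{bmatrix}
\cR^{ii}_t[x,x](I)&\cR^{ij}_t[x,y](a)\\
\cR^{ij}_t[x,y](a)^*&\cR^{jj}_t[y,y](I)
\end{bmatrix}\ges0 .
\]
Hence
\begin{equation}\label{bound}
\norm{\cR^{ij}_t[x,y]}\les2^{-i-j}e^{t(c_x^2+c_y^2)/2}.
\end{equation}

We may therefore define $\cP^{x,y}_t=\sum_{i,j\ges0}\cR^{ij}_t[x,y]$.
The series converges absolutely, and locally uniformly in $t$. The
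semigroup law for the $\cQ^{x,y}$ and the Cauchy product formula show
that $\cP^{x,y}$ is a $C_0$-semigroup. Also
$\cP^{x,y}_t(I)=e^{t\gamma(1,1)}I=e^{t\ip{x}{y}}I$.

Let $\bfx\in\Til^n$ and $A=[a_{rs}]\ges0$. Place $A$ in the rows and
columns $(r,0)$ and apply $\cQ^\bfx_t$. This yields a positive matrix
whose $((r,i),(s,j))$-entry is $\cR^{ij}_t[x_r,x_s](a_{rs})$. Summing
over $i,j<m$ is conjugation by a scalar matrix, so preserves
positivity. Letting $m\to\infty$ gives $\cP^\bfx_t(A)\ges0$. By
Theorem~\ref{LW}, the $\cP^{x,y}$ are associated semigroups of a
unital CP cocycle.

Finally let $a\in\Dom G_{x,y}$, viewed as a constant polynomial. The
identity $\cQ^{x,y}_t(a)=a+\int_0^t\cQ^{x,y}_s(J_{x,y}a)\,ds$ reads
\[
\cR^{ij}_t(a)=\cR^{ij}_0(a)+
\int_0^t\sum_{p,q}\cR^{i-p,j-q}_s\bigl(G^{pq}(a)\bigr)\,ds ,
\]
where terms with a negative index vanish. By \eqref{bound} we may sum
over $i$ and $j$, to obtain
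$\cP^{x,y}_t(a)=a+\int_0^t\cP^{x,y}_s(G_{x,y}a)\,ds$. Thus the
cocycle integrates $\cG$.
\end{proof}

\section{Characterisation and generation}
\label{results}

We first treat cocycles on operator systems and operator spaces, and
apply the result to structure maps. We then classify contraction
cocycles on a Hilbert space, and finish with the isometric and
unitary ones.

\subsection*{Completely positive and completely contractive cocycles}

Two enlargements reduce matters to the unital case. If $\ov$ is an
operator system or $C^*$-algebra in $B(\h)$, let $\ov^+$ be the
operator system $\ov+\Comp1$ in $B(\h\op\Comp)$. Here $\ov$ is
identified with $\ov\op0$, and $1$ is the identity of $\h\op\Comp$.
Put
\[
G^+_{x,y}(a+\alpha1)=G_{x,y}(a)+\alpha\ip{x}{y}1 .
\]
For any operator space $\ov$, let $\wt{\ov}$ be Paulsen's operator
system of matrices
$\bigl[\begin{smallmatrix}\alpha I&a\\b^*&\beta I\end{smallmatrix}\bigr]$
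with $a,b\in\ov$, and put
\[
\wt{G}_{x,y}\begin{bmatrix}\alpha I&a\\b^*&\beta I\end{bmatrix}
=\begin{bmatrix}\alpha\ip{x}{y}I&G_{x,y}(a)\\
G_{y,x}(b)^*&\beta\ip{x}{y}I\end{bmatrix}.
\]
We say that $\cG$ has \emph{symmetric domains} if
$\Dom G_{y,x}=\{a^*:a\in\Dom G_{x,y}\}$ for all $x$ and $y$.

\begin{thm}\label{main}
Let $\cG=\{G_{x,y}:x,y\in\Til\}$ be an anchored family on an operator
space $\ov$, and let $\bfx$ range over $\bigcup_{n\ges1}\Til^n$.
\begin{enumerate}
\item[(a)] Suppose that $\ov$ is an operator system, that $\cG$ has
symmetric domains containing $I$, and that $G_{x,y}(I)=\ip{x}{y}I$.
Then $\cG$ is integrated by a unital CP cocycle if and only if every
$G^\bfx$ obeys the minimum principle.
\item[(b)] Suppose that $\ov$ is an operator system or $C^*$-algebra,
and that $\cG$ has symmetric domains. Then $\cG$ is integrated by a
CPC cocycle if and only if every $(G^+)^\bfx$ obeys the minimum
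principle.
\item[(c)] In general, $\cG$ is integrated by a CC cocycle if and
only if every $\wt{G}^\bfx$ obeys the minimum principle.
\end{enumerate}
In each case the cocycle is unique.
\end{thm}

\begin{proof}
Uniqueness is Proposition~\ref{unique}. In (a), sufficiency is
Proposition~\ref{sum}. Necessity holds because $G^\bfx$ is a
restriction of the generator of the positive semigroup $\cP^\bfx$.

The families $\{G^+_{x,y}\}$ and $\{\wt{G}_{x,y}\}$ are anchored, by
the same map as $\cG$, and they satisfy the standing hypotheses of
(a). A CPC cocycle on $\ov$ extends to a unital CP cocycle on $\ov^+$
by $1\mapsto I$. A CC cocycle on $\ov$ extends to a unital CP cocycle
on $\wt{\ov}$ by Paulsen's lemma (\cite[Lemma~8.1]{Pau};
\cite[Section~4]{LW3}). If the cocycle integrates $\cG$ then its
extension integrates the enlarged family. So necessity in (b) and (c)
follows from (a).

For sufficiency, let $\ow$ be $\ov^+$ or $\wt{\ov}$, and let $j$ be
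the unital CP cocycle on $\ow$ given by Proposition~\ref{sum}. In the
second case regard $\ov$ as the upper right corner of $\ow$. The
obvious bounded projection $\rho$ of $\ow$ onto $\ov$ commutes with
the enlarged family. So $\ov$ is invariant under the associated
semigroups of $j$ indexed by $\Til$. By \eqref{decomp} and totality,
$j_t(\ov)\subset\ov\otm B(\Fock)$. The restriction of $j$ to $\ov$ is
the required cocycle.
\end{proof}

\begin{rems}
(i) For a family of generators, with $x^\circ=x$, this is the
infinitesimal form of Theorems~5.4, 5.7 and~5.10 of \cite{LW3}. In
particular every $C_0$-cocycle arises from the theorem.

(ii) Let $\phi$ be a linear map from a dense subspace $\ov_0$ of
$\ov$ into $\ov\otm B(\khat)$, and put
\begin{equation}\label{Gphi}
G_{x,y}=E^{\wh{x}}\phi(\cdot)E_{\wh{y}}+\ip{x}{y},
\qquad x,y\in\noise .
\end{equation}
This family is anchored if $G_{0,0}$ satisfies the range condition.
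By \eqref{decomp}, a cocycle which integrates it satisfies
\[
k^{f,g}_t(a)=a+\int_0^tk^{f,g}_s(G_{f(s),g(s)}a)\,ds
\]
for $a\in\ov_0$ and step functions $f$ and $g$. This is the weak form
of the Evans--Hudson equation $dk_t=k_t\circ d\Lambda_\phi(t)$.
\end{rems}

\subsection*{Structure maps on a $C^*$-algebra}

Let $\Al_0$ be a dense ${}^*$-subalgebra of a $C^*$-algebra $\Al$. A
\emph{structure map} is a linear map
\[
\phi:\Al_0\to\Al\otm B(\khat),\qquad
\phi(a)=\begin{bmatrix}\cL(a)&\delta(a^*)^*\\
\delta(a)&\pi(a)-a\ot I\end{bmatrix},
\]
in which $\pi$ is a ${}^*$-homomorphism, $\cL$ is real, and
\begin{equation}\label{EH}
\begin{aligned}
\delta(ab)&=\delta(a)b+\pi(a)\delta(b),\\
\cL(a^*b)&=\cL(a)^*b+a^*\cL(b)+\delta(a)^*\delta(b).
\end{aligned}
\end{equation}
For these maps the minimum principle, too, need only be known for the
single operator $G_{0,0}=\cL$ and its matrix liftings.

\begin{thm}\label{structure}
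Let $\phi$ be a structure map for which $\pi$ is bounded and $\cL$ is
a pregenerator of a CPC semigroup. Then the family \eqref{Gphi} is
integrated by a unique CPC cocycle on $\Al$. If $I\in\Al_0$ and
$\phi(I)=0$ then the cocycle is unital.
\end{thm}

\begin{proof}
We verify the condition of Theorem~\ref{main}(b). Extend the maps to
$\Al_0+\Comp1$ by $\cL(1)=0$, $\delta(1)=0$ and $\pi(1)=I$, and then
entrywise to $n\times n$ matrices, keeping the same names. The
identities \eqref{EH} persist, and $\pi$ extends to a representation
of $\Mat_n(\Al^+)$. Also $\cL$ obeys the minimum principle, since it
is a pregenerator of a positive semigroup.

The operator $(G^+)^\bfx$ is real. With
$Y=\diag[E_{x_1},\ldots,E_{x_n}]$ and $A$ self-adjoint,
\[
(G^+)^\bfx(A)=\cL(A)+Y^*\delta(A)+\delta(A)^*Y+Y^*\pi(A)Y .
\]
Let $A\ges0$ and $\om(A)=0$. Extend $\om$ to a positive functional on
all bounded operators. By the Cauchy--Schwarz inequality,
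$\om(RA)=\om(AR)=0$ for every $R$.

Let $q$ be a real polynomial with $tq(t)^2\les1$ on $[0,\norm{A}]$,
and put $B=q(A)A$. Then $0\les A-B^2\les A$, so
$\om(\cL(A-B^2))\ges0$. Since
$\delta(B)=\delta(q(A))A+q(\pi(A))\delta(A)$, it follows from
\eqref{EH} that
\[
\om\bigl(\delta(A)^*q(\pi(A))^2\delta(A)\bigr)
=\om(\cL(B^2))\les\om(\cL(A)).
\]
For $\epsilon>0$, all sufficiently good uniform approximations $q$ to
$(t+\epsilon)^{-1/2}$ on $[0,\norm{A}]$ are admissible here. Hence,
with $N=\pi(A)+\epsilon I$,
\[
\om\bigl(\delta(A)^*N^{-1}\delta(A)\bigr)\les\om(\cL(A)).
\]
Putting $R=N^{-1/2}\delta(A)+N^{1/2}Y$, we obtain
\[
0\les\om(R^*R)\les\om\bigl((G^+)^\bfx(A)\bigr)+\epsilon\,\om(Y^*Y).
\]
Letting $\epsilon\to0$ gives the minimum principle. If $\phi(I)=0$
then $\cP^{x,y}_t(I)=e^{t\ip{x}{y}}I$, so the cocycle is unital by
\eqref{decomp}.
\end{proof}

\begin{rem}
Boundedness of $\pi$ is automatic if $\Al_0$ is unital and closed
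under square roots, as in \cite{LW4}. We do not assert that the
cocycle is multiplicative.
\end{rem}

\subsection*{Contraction operator cocycles}

On a Hilbert space the associated generators always assemble into one
operator, even when their domains have little in common. Regard
$\h\ot\noise\ot L^2(\mathbb{R}_+)$ as the one-particle subspace of
$\h\ot\Fock$, and define
\[
\Theta_t:\h\ot\khat\to\h\ot\Fock,\qquad
(u,\eta)\mapsto u\ot\Omega+\eta\ot1_{[0,t[} .
\]

\begin{thm}\label{LP}
For each strongly continuous contraction cocycle $X$ on $\h$ there is
a unique maximal stochastically dissipative operator $F$ such that
\begin{equation}\label{slices}
H_{x,y}=E^{\wh{x}}(F+\Delta)E_{\wh{y}},\qquad x,y\in\noise,
\end{equation}
with equality of domains. It is the closure of the weak limit, as
$t\to0^+$, of $t^{-1}\Theta_t^*(X_t-I)\Theta_t$. Every maximal
stochastically dissipative operator arises from exactly one such
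cocycle. Consequently $X\mapsto S_F$ is a bijection from the strongly
continuous contraction cocycles onto $\Par$.
\end{thm}

\begin{proof}
\emph{Construction of $F$.} This step builds on the comparison of
associated generators in \cite[Section~1]{LW2}. Put
$F_t=t^{-1}\Theta_t^*(X_t-I)\Theta_t$, and write
$(F_t+\Delta)(u,\eta)=(v_t,\zeta_t)$. Since
$\Theta_t^*\Theta_t=I-\Delta+t\Delta$, the orthogonal projection of
$X_t\Theta_t(u,\eta)$ onto $\Ran\Theta_t$ is
$\Theta_t(u+tv_t,\zeta_t)$. Therefore
\[
\norm{u+tv_t}^2+t\norm{\zeta_t}^2\les\norm{u}^2+t\norm{\eta}^2,
\]
and so each $F_t$ satisfies \eqref{ito}. Let $F'\xi$ be the weak
limit of $F_t\xi$, on the subspace where this exists. By weak lower
semicontinuity of the norm, $F'$ is stochastically dissipative.

We have $E_{\ve_t(y)}=\Theta_tE_{\wh{y}}+E_{r_t(y)}$, where
$\norm{r_t(y)}=O(t)$. For $u,u'\in\h$, the difference between
$\ip{u'}{(P^{x,y}_t-e^{t\ip{x}{y}})u}$ and
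$t\ip{u'\ot\wh{x}}{F_t(u\ot\wh{y})}$ is
\[
\ip{u'\ot r_t(x)}{(X_t-I)(u\ot\ve_t(y))}
+\ip{(X_t^*-I)\Theta_t(u'\ot\wh{x})}{u\ot r_t(y)} .
\]
This is $o(t)$, because $X_t$ and $X_t^*$ tend strongly to $I$. Thus
the operators
\begin{equation}\label{compare}
t^{-1}(P^{x,y}_t-I)-E^{\wh{x}}(F_t+\Delta)E_{\wh{y}},
\qquad0<t\les1,
\end{equation}
are uniformly bounded, and tend weakly to $0$ as $t\to0$. The weak
generator of a $C_0$-semigroup is its generator, so
$G^{F'}_{x,y}\subset H_{x,y}$.

Conversely let $u\in\Dom H_{x,y}$, and take $\eta=u\ot y$. By
\eqref{compare}, $g_t=v_t+E^x\zeta_t$ is bounded for $t\les1$. By
\eqref{ito},
\[
\norm{\zeta_t}^2\les\norm{\eta}^2+
2\norm{u}\bigl(\norm{g_t}+\norm{x}\norm{\zeta_t}\bigr),
\]
so $\zeta_t$ and $v_t$ are bounded too. Hence
$t^{-1}(P^{x',y}_tu-u)$ is bounded for every $x'\in\noise$. On a
Hilbert space this implies that $u\in\Dom H_{x',y}$
(\cite[Corollary~1.39]{Dav}). By \eqref{compare} again,
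$v_t+E^{x'}\zeta_t$ converges weakly for every $x'$. So $v_t$
converges weakly, and so does the bounded family $\zeta_t$. Thus
$u\ot\wh{y}\in\Dom F'$, and $G^{F'}_{x,y}=H_{x,y}$.

By Lemma~\ref{Cayley}(b) and (c), $F:=\ol{F'}$ is maximal. For large
$\la$, the operator $\la-G^F_{x,y}$ is injective by \eqref{quasi},
and it extends the surjective operator $\la-H_{x,y}$. This proves
\eqref{slices}.

\smallskip
\emph{Uniqueness.} Suppose that a maximal operator $F_1$ satisfies
\eqref{slices} just for $x,y\in\Til$. The set $\{\wh{x}:x\in\Til\}$
is total in $\khat$. So $F_1$ agrees with $F$ on the linear span of
\begin{equation}\label{core}
\{u\ot\wh{y}:y\in\Til,\ u\in\Dom H_{0,y}\}.
\end{equation}
By Lemma~\ref{Cayley}(b) and (c), the only maximal extension of their
common restriction is its closure. Hence $F_1=F$, and \eqref{core}
spans a core for $F$. In the other direction, $F$ determines $X$
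through \eqref{slices} and \eqref{decomp}.

\smallskip
\emph{Surjectivity.} Let $F$ be maximal, with Cayley transform $S$,
and take $\Til=\{x\in\noise:\norm{x}\les\frac14\}$. For $y\in\Til$
put
\begin{equation}\label{Uy}
U_y=(I-BE_y)^{-1}(I+A),
\end{equation}
so that $\norm{U_y}\les\frac83$. Setting $\eta=u\ot y$ in
\eqref{param} shows that $\Dom G^F_{x,y}=\Ran U_y$, which is dense,
and that
\[
(\half-G^F_{x,y})U_y=I-E^x(C+DE_yU_y).
\]
For $x\in\Til$ the last term has norm at most $\frac5{12}$, so
$\half-G^F_{x,y}$ is surjective. By \eqref{quasi} and the
Lumer--Phillips theorem, $G^F_{x,y}$ generates a semigroup bounded by
$e^{t/16}$, and
\begin{equation}\label{resolvent}
(\half-G^F_{x,y})^{-1}=U_y\bigl(I-E^x(C+DE_yU_y)\bigr)^{-1},
\qquad x,y\in\Til .
\end{equation}

All this applies equally to $rS$, for $0<r<1$. As $I+rA$ is
invertible, \eqref{param} shows that the operator with Cayley
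transform $rS$ is bounded and everywhere defined. By
Proposition~\ref{known}(c), its slices are the associated generators
of a contraction cocycle. The right side of \eqref{resolvent} is
norm-continuous in $S$. So, by the Trotter--Kato theorem, the
corresponding semigroups converge strongly as $r\to1$ to those
generated by the $G^F_{x,y}$, for $x,y\in\Til$.
Proposition~\ref{known}(a) and (b) now provide a strongly continuous
contraction cocycle satisfying \eqref{slices} for $x,y\in\Til$. By
the uniqueness step, its maximal operator is $F$.
\end{proof}

We call $F$ the \emph{stochastic generator} of $X$, and $S_F$ its
\emph{Cayley parameter}.

\begin{cor}\label{existence}
Let $F_0$ be a stochastically dissipative operator whose domain is
the algebraic tensor product of $\mathfrak{D}$ and
$\Comp\op\mathsf{D}$, for dense subspaces $\mathfrak{D}$ of $\h$ and
$\mathsf{D}$ of $\noise$. Then the family
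$\{G^{F_0}_{x,y}:x,y\in\mathsf{D}\}$ is integrated by a contraction
cocycle. The cocycles which integrate it are exactly those whose
Cayley parameters extend $S_{F_0}$.
\end{cor}

\begin{proof}
By \eqref{slices}, a cocycle integrates the family if and only if its
stochastic generator extends $F_0$. Now apply Lemma~\ref{Cayley}(b)
and Theorem~\ref{LP}.
\end{proof}

As in the remarks after Theorem~\ref{main}, these cocycles are weak
solutions of the Hudson--Parthasarathy equation
$dX_t=X_t\,d\Lambda_{F_0}(t)$. We can now show that
Theorem~\ref{main} covers families which do not consist of
pregenerators.

\begin{eg}
Let $\h=l^2(\mathbb{Z}_+)$, $\noise=\Comp$ and $\kappa_n=2^{4^n}$. On
finitely supported sequences put
\[
Ke_n=-\kappa_ne_n,\qquad
Me_n=\kappa_n^2e_{n+1}=\kappa_{n+1}^{1/2}e_{n+1},
\]
and $(F_0+\Delta)(u,\eta)=(Ku+M\eta,0)$. With
$s=\norm{(-K)^{1/2}u}$,
\[
2\re\ip{u}{Ku+M\eta}\les-2s^2+2s\norm{\eta}\les\norm{\eta}^2 .
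\]
So the family $G_{x,y}=K+yM$ on $|\h\rangle$ is integrated by a
cocycle. It is anchored with $x^\circ=0$, and therefore satisfies the
condition of Theorem~\ref{main}(c). However, for $y\neq0$ and
$\la>0$, the recursion
\[
w_0=1,\qquad w_{n+1}=\frac{\la+\kappa_n}{\ol{y}\,\kappa_n^2}\,w_n
\]
defines a vector of $\h$ orthogonal to $\Ran(\la-G_{x,y})$. Thus no
$G_{x,y}$ with $y\neq0$ is a pregenerator. The family
$\{\wt{G}_{x,y}\}$ is a unital example on an operator system.
\end{eg}

\subsection*{Isometric and unitary cocycles}

Call $S\in\Par$ \emph{nonexplosive} if $a=0$ is the only positive
solution in $B(\h)$ of
\begin{equation}\label{explosion}
C^*(a\ot I_\noise)C=(I+A)^*a+a(I+A).
\end{equation}
For a strongly continuous contraction cocycle $X$, $y\in\noise$ and
$0<r\les1$, put
\[
W^y_t=X_tE_{\ve_t(y)},\qquad M^{r,y}_t=(W^y_t)^*(I\ot r^N)W^y_t,
\]
where $N$ is now the number operator on $\Fock$.

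\begin{lemma}\label{backward}
Let $F$ be the stochastic generator of $X$, let $u\in\Dom H_{0,y}$
and let $(v,\zeta)=(F+\Delta)(u\ot\wh{y})$. Then
\[
\frac{d}{dt}\ip{u}{M^{r,y}_tu}
=2\re\ip{u}{M^{r,y}_tv}+r\ip{\zeta}{(M^{r,y}_t\ot I_\noise)\zeta}.
\]
\end{lemma}

\begin{proof}
We use the It\^o integral $\mathcal{I}$ on Fock space (see
\cite{L1}). This is the isometry, from square-integrable functions
with $z_s\in\h\ot\Fock_{[0,s[}\ot\noise$ into $(\h\ot\Omega)^\perp$,
determined by
\[
\ip{u'\ot\ve(f)}{\mathcal{I}z}
=\int\ip{u'\ot\ve(f_{[0,s[})\ot f(s)}{z_s}\,ds .
\]
For a step function $f$, \eqref{decomp} and \eqref{slices} give
$X^{f,y}_hu=u+\int_0^hX^{f,y}_s(v+E^{f(s)}\zeta)\,ds$. By totality of
the exponential vectors this means that
\[
W^y_hu=u\ot\Omega+\int_0^hW^y_sv\,ds+\mathcal{I}z,
\qquad z_s=1_{[0,h[}(s)(W^y_s\ot I_\noise)\zeta .
\]
As $s\to0$, $W^y_s\to E_\Omega$ strongly and boundedly. So the
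component of $W^y_hu$ in $\h\ot\Omega$ is $(u+hv)\ot\Omega+o(h)$, and
the component orthogonal to this is
$\zeta\ot1_{[0,h[}+o(\sqrt{h})$.

The cocycle identity gives
$M^{r,y}_{t+h}=(W^y_h)^*(M^{r,y}_t\ot r^N)W^y_h$. The formula
therefore holds for the right derivative. Since the function and its
right derivative are continuous, it holds as stated.
\end{proof}

\begin{thm}\label{Stone}
Let $X$ be a strongly continuous contraction cocycle with Cayley
parameter $S$.
\begin{enumerate}
\item[(a)] $X$ is isometric if and only if $S$ is isometric and
nonexplosive.
\item[(b)] $X$ is coisometric if and only if $S^*$ is isometric and
nonexplosive.
\end{enumerate}
Thus the strongly continuous unitary cocycles are in bijection with
the unitaries $S\in\Par$ for which $S$ and $S^*$ are nonexplosive.
\end{thm}

\begin{proof}
For $u\in\Dom H_{0,0}$ write $(F+\Delta)(u,0)=(Ku,Lu)$. For
self-adjoint $a\in B(\h)$ define quadratic forms on $\Dom K$ by
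\[
\ell(a)[u]=2\re\ip{u}{aKu},\qquad\Phi(a)[u]=\ip{Lu}{(a\ot I)Lu}.
\]
By \eqref{param} we have $u=(I+A)p$, $Ku=\half(A-I)p$ and $Lu=Cp$,
with $p$ arbitrary. So \eqref{explosion} is equivalent to the form
identity $a=\ell(a)+\Phi(a)$. We use twice the fact that a
contraction which preserves the norm of each vector in a total set is
an isometry.

\smallskip
(a) Suppose that $X$ is isometric. Then $M^{1,y}_t=e^{t\norm{y}^2}I$,
so Lemma~\ref{backward} gives equality in \eqref{ito} for the vectors
\eqref{core}. These span a core for $F$, so the corresponding vectors
$(\half u-v,\eta)$ are total. Hence $S$ is isometric. In particular
$\ell(I)+\Phi(I)=0$.

Let $a\ges0$ solve \eqref{explosion}; we may assume that $a\les I$.
For $r<1$ put $c_r=\int_0^\infty e^{-t}M^{r,0}_t\,dt$. By
Lemma~\ref{backward}, $c_r-I=\ell(c_r)+r\Phi(c_r)$. So
$b=I-c_r-a$ satisfies
\[
b-\ell(b)=\Phi\bigl(rb+(1-r)(I-a)\bigr).
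\]
Let $\beta$ be the least nonnegative number with $b\ges-\beta I$.
Evaluate this identity at $u_t=P^{0,0}_tu$, for $u\in\Dom K$, and
integrate against $e^{-t}$. Since
$\norm{Lu_t}^2=-\frac{d}{dt}\norm{u_t}^2$, we get
\[
\ip{u}{bu}\ges-r\beta\int_0^\infty e^{-t}\norm{Lu_t}^2\,dt
\ges-r\beta\norm{u}^2 .
\]
Thus $\beta\les r\beta$, so $\beta=0$ and $a\les I-c_r$. As $X$ is
isometric, $c_r\to I$ weakly as $r\to1$. Hence $a=0$.

Conversely, suppose that $S$ is isometric and nonexplosive. Put
$Y_t=I-X_t^*X_t\ges0$ and, for $\norm{y}\les\frac14$,
\[
a_y=\int_0^\infty e^{-t}E^{\ve_t(y)}Y_tE_{\ve_t(y)}\,dt
=\int_0^\infty e^{-t}\bigl(e^{t\norm{y}^2}I-M^{1,y}_t\bigr)dt .
\]
Equality holds in \eqref{ito}. So $e^{t\norm{y}^2}I$ satisfies the
same differential equation as $M^{1,y}_t$, with the same initial
value. In the notation of Lemma~\ref{backward}, it follows that
\begin{equation}\label{ay}
\ip{u}{a_yu}=2\re\ip{u}{a_yv}+\ip{\zeta}{(a_y\ot I)\zeta}.
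\end{equation}

Fix $y$, and let $\xi_{n,t}$ be the $n$-particle component of
$\ve_t(y)$. We show by induction on $n\ges0$ that
$Y_tE_{\xi_{n,t}}=0$ for all $t$. Assume this for all smaller
indices. For $0<s\les1$,
\[
\Bigl\lVert s^{-n}\sum_{m\ges n}s^m\xi_{m,t}-\xi_{n,t}\Bigr\rVert
\les se^{t/32}.
\]
So, as $s\to0$, $s^{-2n}a_{sy}$ converges in norm to the positive
operator
\[
a=\int_0^\infty e^{-t}E^{\xi_{n,t}}Y_tE_{\xi_{n,t}}\,dt .
\]
For $p\in\h$, apply \eqref{ay} with $sy$ in place of $y$ and with
\[
u=U_{sy}p,\qquad v=\half u-p,\qquad\zeta=Cp+DE_{sy}u,
\]
in the notation \eqref{Uy}. These vectors converge to $(I+A)p$,
$\half(A-I)p$ and $Cp$ as $s\to0$. Dividing by $s^{2n}$ and passing
to the limit gives $a=\ell(a)+\Phi(a)$, so $a=0$. The integrand
defining $a$ is positive and weakly continuous, so it vanishes. This
completes the induction.

Thus $e^{-t\norm{y}^2/2}W^y_t$ is isometric whenever
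$\norm{y}\les\frac14$. By the cocycle identity and adaptedness, $X_t$
preserves the norm of $u\ot\ve(g)$ for every step function $g$
bounded by $\frac14$. Hence $X$ is isometric.

\smallskip
(b) Since $\ker(I+A^*)=\ker(I+A)$, we have $S^*\in\Par$. Let $X'$ be
the cocycle with parameter $S^*$. If $(u,\eta,v,\zeta)$ and
$(u',\eta',v',\zeta')$ are quadruples \eqref{param} for $S$ and $S^*$
respectively, then the definition of the adjoint gives
\[
\ip{u'}{v}+\ip{\eta'}{\zeta}=\ip{v'}{u}+\ip{\zeta'}{\eta}.
\]
Taking $\eta=u\ot y$ and $\eta'=u'\ot x$ shows that
$H'_{y,x}\subset(H_{x,y})^*$. Both operators are generators, so they
are equal. By \eqref{decomp}, $X'$ is therefore Journ\'e's dual
cocycle $(R_tX_t^*R_t)_{t\ges0}$, where $R_t$ is the unitary which
reverses time on $[0,t[$. Now apply (a) to $X'$.
\end{proof}

\end{document}
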